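\documentclass{amsart}
\usepackage{amssymb, amsmath, url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\re}{\upharpoonright}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\spec}{\mathsf{spec}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAc}{\mathsf{MA}(\mathrm{countable})}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FFF}{\mathbb{F}}
\newcommand{\KKK}{\mathbb{K}}
\newcommand{\OOO}{\mathbb{O}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Countable dense homogeneity and finite powers}
\author{Claude}
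\date{Autonomous unpublished manuscript}


\begin{abstract}
For every integer $k\geq 2$, we give a $\ZFC$ example of a rigid zero-dimensional space $X$ such that $X^n$ is countable dense homogeneous precisely when $n\geq k$. Under Martin's Axiom for countable posets, we show that the set of all $n$ for which $X^n$ is countable dense homogeneous can be any set of positive integers. This answers three questions of Medini about finite powers, two of them in $\ZFC$ and one consistently.
\end{abstract}

\subjclass[2020]{Primary 54G20, 54B10; Secondary 03E50.}

\keywords{Countable dense homogeneous, finite power, rigid, zero-dimensional, completely Baire, Martin's Axiom.}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Throughout this article, \emph{space} means separable metrizable space. A space $X$ is \emph{countable dense homogeneous} ($\CDH$) if any countable dense subset of $X$ can be mapped onto any other by a homeomorphism of $X$. We refer to \cite{hrusak_van_mill} for a survey. A space is \emph{rigid} if the identity is its only homeomorphism, and \emph{completely Baire} if all of its closed subspaces are Baire. We will be concerned with the set
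$$
\spec(X)=\{n:1\leq n<\omega\text{ and }X^n\text{ is }\CDH\}.
$$

It follows from results of Hru\v{s}\'ak and Zamora Avil\'es \cite{hrusak_zamora_aviles} that all powers $X^n$ of a zero-dimensional Borel $\CDH$ space are $\CDH$ (see \cite[Corollary 1.4]{medini}). Assuming Martin's Axiom for $\sigma$-centered posets, Medini \cite[Theorem 1.5]{medini} obtained a zero-dimensional $\CDH$ space whose square is not $\CDH$. He then asked what happens in higher powers \cite[Question 1.7]{medini}.

\begin{question}[Medini]\label{question_down}
For which $2\leq\kappa\leq\omega$ is there a zero-dimensional space $X$ such that $X^n$ is $\CDH$ for all $n<\kappa$ but $X^\kappa$ is not? Can $X$ be homogeneous and completely Baire?
\end{question}

The two extreme values of $\kappa$ are known to be possible in $\ZFC$. The case $\kappa=\omega$ is due to Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite[Theorem 4.8]{hernandez_gutierrez_hrusak_van_mill}, and the case $\kappa=2$ to Hevessy \cite{hevessy}. Neither example is a Baire space. For $3\leq\kappa<\omega$ we know of no earlier example, even a consistent one of positive dimension.

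In the opposite direction, van Mill \cite{van_mill_rigid} constructed a rigid continuum whose square is the Hilbert cube, and Lawrence \cite{lawrence} constructed a rigid zero-dimensional space whose square is homogeneous. These examples led to the next two questions \cite[Questions 1.10 and 1.11]{medini}. The second one is also recorded as open in \cite{medini_van_mill_zdomskyy}.

\begin{question}[Medini]\label{question_up}
For which $2\leq\kappa\leq\omega$ is there a space $X$ such that $X^\kappa$ is $\CDH$ but $X^n$ is not $\CDH$ for $1\leq n<\kappa$?\footnote{\,For $\kappa=\omega$ one can take $X=\omega+1$. Medini also asks whether $X$ can be a continuum, and we do not address this variant.}
\end{question}

\begin{question}[Medini]\label{question_rigid}
Is there a zero-dimensional non-$\CDH$ space whose square is $\CDH$? Can it be rigid?
\end{question}

We will settle Questions \ref{question_up} and \ref{question_rigid} in $\ZFC$, by giving for each $k\geq 2$ a rigid zero-dimensional $X$ with $\spec(X)=\{n:n\geq k\}$ (see Corollary \ref{corollary_rigid}). Assuming Martin's Axiom for countable posets, denoted by $\MAc$, we will show that $\spec(X)$ is subject to no restriction at all (see Corollary \ref{corollary_arbitrary}). In particular, both parts of Question \ref{question_down} then have an affirmative answer for every finite $\kappa$. We can remove this assumption for $\kappa=2$ (see Corollary \ref{corollary_square}), but not for larger $\kappa$.

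One step of our proof echoes an idea from the construction of a non-Polish $\CDH$ group by Agostini, Medini and Zdomskyy \cite[Theorem 3.3]{agostini_medini_zdomskyy}. They place the generators of a subgroup of $\mathbb{Z}^\omega$ on widely separated scales, so that every combination of generators has a leading term which cannot be cancelled. We will do something similar with perturbations of homeomorphisms (see Lemmas \ref{lemma_scales} and \ref{lemma_leading}). As a result, closing a set under these homeomorphisms creates no accidental relations.

The surrounding recursion, with a growing set of forbidden points, follows Baldwin and Beaudoin \cite{baldwin_beaudoin} and Medini \cite{medini}. The two countable dense sets that witness the failure of countable dense homogeneity are modelled on those of \cite{medini}. Unwanted homeomorphisms are killed by Sierpi\'nski's technique (see \cite{van_mill_sierpinski}), and Lemma \ref{lemma_nielsen} imitates Nielsen reduction in free groups.

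\section{Preliminaries and notation}\label{section_preliminaries}

We will use the following standard results, where $Z$ and $Z'$ are non-empty Polish spaces.
\begin{itemize}
\item (Mycielski \cite[Theorem 19.1]{kechris}) If $Z$ has no isolated points and $M_k\subseteq Z^{n_k}$ is meager for $k\in\omega$, then $Z$ contains a Cantor set such that no tuple of distinct points from it belongs to any $M_k$.
\item (Lavrentiev \cite[Exercise 3.10]{kechris}) Every homeomorphism of a subspace of $Z$ onto itself extends to a homeomorphism of a $\Gd$-subset of $Z$ onto itself.
\item (Kuratowski, Ulam \cite[Theorem 8.41]{kechris}) If $M\subseteq Z\times Z'$ is meager, then its section at $z$ is meager for comeager many $z\in Z$.
\item (Hurewicz \cite[Corollary 1.9.13]{van_mill_book}) A space is completely Baire if and only if it contains no closed copy of the rationals.
\item Under $\MAc$, the space $Z$ is not the union of fewer than $\cccc$ meager sets (see \cite[Theorem 7.13]{blass}).
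\end{itemize}

Let $\KKK=\FFF_2((T))$ be the field of formal Laurent series over the two-element field, with the usual non-archimedean absolute value, where $|T|=1/2$. We will work in the Cantor set $\OOO=\FFF_2[[T]]$, and we denote by $Q=\FFF_2[T]$ its countable dense subset of polynomials. Vectors and matrices carry the maximum norm, and $\|\cdot\|$ is the uniform norm on functions. A \emph{ball} is a closed ball in some $\OOO^n$ with radius of the form $2^{-\ell}$. Balls are clopen, and they are products of balls in $\OOO$. We say that a tuple \emph{lies in} $S\subseteq\OOO$ if all its coordinates belong to $S$. We write $\tau=(1,T,\ldots,T^{n-1})$, where $n$ will be clear from the context.

Zero sets of non-zero polynomials are nowhere dense. So Mycielski's theorem yields a Cantor set $P\subseteq T\OOO$ that is algebraically independent over the countable field $\FFF_2(T)$. Fix embeddings $p_{\alpha,n,i,j}:\OOO^n\longrightarrow P$ with pairwise disjoint ranges, for $\alpha<\cccc$ and $i,j<n<\omega$. Given $x\in\OOO^n$, set
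$$
M_\alpha(x)=\mathsf{Id}+\big(p_{\alpha,n,i,j}(x)\big)_{i,j<n}.
$$
These matrices are invertible and preserve the norm. Their entries, as $(\alpha,x)$ varies, form an algebraically independent family over $\FFF_2(T)$.

Denote by $x|j$ the result of deleting all terms of degree at least $j$ from the coordinates of $x$. Define $f_{\alpha,n}:\OOO^n\longrightarrow\OOO^n$ by
$$
f_{\alpha,n}(x)=\sum_{j\in\omega}M_\alpha(x|j)\big(x|(j+1)-x|j\big).
$$
This is the familiar antiderivative of ultrametric analysis (see \cite{schikhof}).

A function $\varphi$ from $\OOO^n$ to $\OOO^n$ or $\OOO$ is \emph{flat} if $|\varphi(x)-\varphi(y)|\leq|x-y|^2/2$ for all $x,y$. Constants are flat, and flatness is preserved by sums and pointwise limits. If $B$ is a ball of radius $r$ and $|c|\leq r^2/2$, then $c\one_B$ is flat. An \emph{$\alpha$-map} of \emph{arity} $n$ is a function $f_{\alpha,n}+\varphi$, where $\varphi:\OOO^n\longrightarrow\OOO^n$ is flat.

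\begin{lemma}\label{lemma_derivative}
Given $\alpha$ and $n$, there is a function $\eta\leq 1/2$ with $\lim_{r\to 0}\eta(r)=0$ such that
$$
|g(y)-g(x)-M_\alpha(x)(y-x)|\leq\eta(|y-x|)\,|y-x|
$$
for all $\alpha$-maps $g$ of arity $n$ and all $x,y\in\OOO^n$. In particular, every $\alpha$-map is an isometric bijection.
\end{lemma}
\begin{proof}
Let $\eta(r)$ be the larger of $r/2$ and $\max\{|M_\alpha(x)-M_\alpha(x')|:|x-x'|\leq r\}$, for $0\leq r\leq 1$. It is enough to consider $g=f_{\alpha,n}$. If $|y-x|=2^{-m}$, then $x|m=y|m$. So the vector to be estimated is $\Sigma(y)-\Sigma(x)$, where
$$
\Sigma(z)=\sum_{j\geq m}\big(M_\alpha(z|j)-M_\alpha(x)\big)\big(z|(j+1)-z|j\big).
$$
For $z\in\{x,y\}$, every term has norm at most $\eta(2^{-m})2^{-m}$, which proves the inequality. Hence $g$ preserves distances, and it is surjective because $\OOO^n$ is compact.
\end{proof}

Notice that $\alpha$-maps send balls onto balls, and that $\|g^{-1}-h^{-1}\|=\|g-h\|$ for $\alpha$-maps $g,h$ of the same arity.

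\section{Separating the scales}\label{section_scales}

In this section we fix $\alpha<\cccc$, $n\geq 1$, and countable dense $D,E\subseteq\OOO^n$. Let $\HH=\HH_\alpha(D,E)$ be the set of all $\alpha$-maps $h$ with $h[D]=E$. A \emph{condition} is a pair $(g,D_0)$, where $g$ is an $\alpha$-map, $D_0\subseteq D$ is finite, and $g[D_0]\subseteq E$. Given a condition and $\delta>0$, set
$$
[g,D_0,\delta]=\{h\in\HH:h\re D_0=g\re D_0\text{ and }\|h-g\|\leq\delta\}.
$$
These sets form a base for a Polish topology on $\HH$. Indeed, $h\mapsto(h,h\re D,h^{-1}\re E)$ identifies $\HH$ with a closed subset of $C(\OOO^n,\OOO^n)\times E^D\times D^E$, where $D$ and $E$ are given the discrete topology.

\begin{lemma}\label{lemma_step}
Let $(g,D_0)$ be a condition, let $d\in D$ and $e\in E$, and let $\varepsilon:\OOO^n\setminus D_0\longrightarrow(0,\infty)$ be continuous. Then there is a condition $(g',D_1)$ such that $D_0\cup\{d\}\subseteq D_1$, $e\in g'[D_1]$, $g'\re D_0=g\re D_0$, and $|g'(x)-g(x)|\leq\varepsilon(x)$ for $x\notin D_0$.
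\end{lemma}
\begin{proof}
If $d\notin D_0$, pick a ball $B\ni d$ that misses $D_0$. Add to $g$ a function $c\one_B$ with $g(d)+c\in E$, where $c$ is so small that $c\one_B$ is flat and $|c|\leq\min\varepsilon[B]$. In either case, we now have a condition $(g_1,D_0\cup\{d\})$.

If $z=g_1^{-1}(e)$ is not in $D_0\cup\{d\}$, pick a ball $B'\ni z$ that misses this set. Choose $d'\in D\cap B'$ so close to $z$ that $c'=e-g_1(d')$ is small in the same sense. Then add $c'\one_{B'}$ to $g_1$, and add $d'$ to the finite set.
\end{proof}

\begin{lemma}\label{lemma_space}
The following statements hold.
\begin{enumerate}
\item Every set $[g,D_0,\delta]$ is non-empty.
\item If $(a,b)\notin D\times E$, then $\{h\in\HH:h(a)=b\}$ is nowhere dense.
\item Let $h\in\HH$, let $\UU=[h,D_0,\delta]$, and let $z\notin D_0$. For all sufficiently small $\rho>0$, if $(a,b)\in D\times E$, $|a-z|\leq\rho$ and $|b-h(z)|\leq\rho$, then $\{h'\in\UU:h'(a)=b\}$ is open and non-empty.
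\end{enumerate}
\end{lemma}
\begin{proof}
For $(1)$, apply Lemma \ref{lemma_step} along enumerations of $D$ and $E$, with $\varepsilon=\delta 2^{-k}$ at step $k$, and take the limit.

The set in $(2)$ is closed. If $h$ belongs to it then $a\notin D$. Given $D_0$ and $\delta$, pick a ball $B\ni a$ that misses $D_0$, and a small $c\neq 0$. Then $[h+c\one_B,D_0,|c|/2]$ is a non-empty subset of $[h,D_0,\delta]$, and none of its elements maps $a$ to $b$.

For $(3)$, pick a ball $B\ni z$ of radius $r$ that misses $D_0$, and let $\rho\leq\min\{\delta,r^2/2\}$. Apply $(1)$ to the condition $(h+(b-h(a))\one_B,D_0\cup\{a\})$.
\end{proof}

Let $Z\subseteq\OOO^n$ be finite and non-empty. We say that $\alpha$-maps $h_k$ \emph{approach $h$ sharply} on $Z$ if there are $z^\ast\in Z$ and non-zero $\varepsilon_k\in\KKK$ with $\varepsilon_k\to 0$ such that
$$
\lim_{k\to\infty}\frac{h_k(z)-h(z)}{\varepsilon_k}=
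\begin{cases}
\tau&\text{if }z=z^\ast,\\
0&\text{if }z\in Z\setminus\{z^\ast\}.
\end{cases}
$$

\begin{lemma}\label{lemma_scales}
Let $d\in D$ and $e\in E$. There are $h_t\in\HH$ for $t\in 2^\omega$, all mapping $d$ to $e$, with the following property. If $t\neq t_k\to t$ and $Z\subseteq\OOO^n\setminus D$ is finite and non-empty, then a subsequence of $(h_{t_k})$ approaches $h_t$ sharply on $Z$.
\end{lemma}
\begin{proof}
We will construct conditions $(g_\sigma,D_\sigma)$ and flat functions $\lambda_\sigma:\OOO^n\longrightarrow\OOO$ for $\sigma\in 2^{<\omega}$. Writing $\ell$ for the length of $\sigma$, we require the following:
\begin{enumerate}
\item The zero set of $\lambda_\sigma$ is $D_\sigma$,
\item If $x,y\notin D_\sigma$ and $|x-y|>2^{-\ell}$, then the smaller of $|\lambda_\sigma(x)|$ and $|\lambda_\sigma(y)|$ is at most $2^{-\ell}$ times the larger,
\item For $i\in 2$, we have $D_\sigma\subseteq D_{\sigma i}$, and both $|\lambda_{\sigma i}|$ and $|g_{\sigma i}-g_\sigma-i\lambda_\sigma\tau|$ are pointwise bounded by $2^{-\ell-1}|\lambda_\sigma|$,
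\item For $i\in 2$, the $\ell$-th element of $D$ belongs to $D_{\sigma i}$, and the $\ell$-th element of $E$ belongs to $g_{\sigma i}[D_{\sigma i}]$.
\end{enumerate}

Set $g_\varnothing=f_{\alpha,n}+e-f_{\alpha,n}(d)$ and $D_\varnothing=\{d\}$. Once $(g_\sigma,D_\sigma)$ is given, partition $\OOO^n\setminus D_\sigma$ into balls $B_j$ of radii $r_j\leq 2^{-\ell}$, for $j\in\omega$. Let $\lambda_\sigma=T^{m_j}$ on $B_j$, and $\lambda_\sigma=0$ on $D_\sigma$. Here $m_{j+1}\geq m_j+\ell$, and each $m_j$ is so large that $2^{-m_j}\leq r_j^2/2$ and that the bound imposed on $\lambda_\sigma$ by $(3)$, if any, holds on the compact set $B_j$. Then $\lambda_\sigma$ is flat and satisfies $(1)$ and $(2)$. To obtain $(g_{\sigma i},D_{\sigma i})$, apply Lemma \ref{lemma_step} to the condition $(g_\sigma+i\lambda_\sigma\tau,D_\sigma)$ with $\varepsilon=2^{-\ell-1}|\lambda_\sigma|$.

Since $\|\lambda_\sigma\|\leq 2^{-\ell}$, the limit $h_t=\lim_\ell g_{t\re\ell}$ exists. If $t$ extends $\sigma i$, then
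$$
|h_t-g_\sigma-i\lambda_\sigma\tau|\leq 2^{-\ell-1}|\lambda_\sigma|
$$
pointwise, by $(3)$. In particular $h_t$ agrees with $g_\sigma$ on $D_\sigma$, so $h_t\in\HH$ and $h_t(d)=e$.

Now let $t_k$ and $Z$ be as in the statement. Let $\sigma_k$ be the longest common initial segment of $t_k$ and $t$, and let $\ell_k$ be its length. Since the characteristic is $2$, we have
$$
|h_{t_k}-h_t-\lambda_{\sigma_k}\tau|\leq 2^{-\ell_k-1}|\lambda_{\sigma_k}|.
$$
After passing to a subsequence, a single $z^\ast\in Z$ maximizes $|\lambda_{\sigma_k}|$ on $Z$ for every $k$. Set $\varepsilon_k=\lambda_{\sigma_k}(z^\ast)$, which is non-zero by $(1)$. By $(2)$, for large $k$ we have $|\lambda_{\sigma_k}(z)|\leq 2^{-\ell_k}|\varepsilon_k|$ for all $z\in Z\setminus\{z^\ast\}$. The conclusion follows.
\end{proof}

\section{Leading terms do not cancel}\label{section_leading}

A \emph{family} is an indexed set $\GG=\{g_\beta:\beta\in\Gamma\}$, where $\Gamma\subseteq\cccc$, $|\Gamma|<\cccc$, and each $g_\beta$ is a $\beta$-map, say of arity $n_\beta$. A set $X\subseteq\OOO$ is \emph{invariant} if $g_\beta[X^{n_\beta}]=X^{n_\beta}$ for all $\beta\in\Gamma$. We denote by $\langle S\rangle$ the smallest invariant set containing $S$. Its size is at most $|S|+|\Gamma|+\omega$. A \emph{stage} is a triple $(\GG,X,Y)$, where $X$ and $Y$ are disjoint subsets of $\OOO$ of size less than $\cccc$, and $X$ is invariant under the family $\GG$.

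An \emph{arrow} is a quadruple $(\beta,\theta,a,b)$ with $\beta\in\Gamma$, $\theta=\pm 1$ and $b=g_\beta^\theta(a)$. Its \emph{tail} is $a$, its \emph{head} is $b$, and its \emph{reverse} is $(\beta,-\theta,b,a)$. Its \emph{site} is $(\beta,a)$ if $\theta=1$, and $(\beta,b)$ if $\theta=-1$. Thus two arrows have the same site exactly when they are equal or reverse to each other.

A \emph{program} consists of an \emph{input register} and a finite sequence of \emph{instructions}. An instruction specifies an index $\beta$, a sign $\theta$, and $n_\beta$ \emph{arguments}, and it creates $n_\beta$ new registers. Each argument is either a \emph{constant} from $\OOO$, or the input register, or a register created earlier.

To \emph{run} a program, put some $t\in\OOO$ in the input register. Then each instruction in turn applies $g_\beta^\theta$ to the values of its arguments, and stores the result in its new registers. In doing so, it traverses an arrow. The run is \emph{simple} if these arrows have pairwise distinct sites.

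The input register \emph{depends} on the input. Any other register \emph{depends} on the instruction that created it, and on everything on which the arguments of that instruction depend. Since all maps involved are isometries, changing the constants, the input and the maps by at most $r$ changes every value by at most $r$.

\begin{lemma}\label{lemma_leading}
Consider a simple run of a program, with input $t$. Let $u$ be a register, and let $v$ be a constant or a register other than $u$. Suppose that further runs, indexed by $k\in\omega$, are obtained in one of the following ways.
\begin{enumerate}
\item[(a)] The input is replaced by $t_k$, where $t\neq t_k\to t$, and $u$ depends on the input.
\item[(b)] One map $g_\alpha$ is replaced by $\alpha$-maps $h_k$ that approach it sharply on $Z$, and $v$ is a constant. Here $Z$ consists of all $z$ such that $(\alpha,z)$ is the site, in the original run, of an instruction on which $u$ depends.
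\end{enumerate}
Then $u$ and $v$ have different values in the $k$-th run for all sufficiently large $k$.
\end{lemma}
\begin{proof}
In case (a), set $\varepsilon_k=t_k-t$, and call the input the \emph{source}. In case (b), discard the instructions on which $u$ does not depend, let $\varepsilon_k$ and $z^\ast$ witness the sharp approach, and call the instruction with site $(\alpha,z^\ast)$ the \emph{source}. In both cases $u$ depends on the source. If a register or constant $w$ has value $w$ in the original run and $w_k$ in the $k$-th run, write
$$
\partial w=\lim_{k\to\infty}\frac{w_k-w}{\varepsilon_k}.
$$

We first show by induction that these limits exist. Consider an instruction that traverses $(\beta,\theta,a,b)$, with site $(\beta,z)$, and set $y=g_\beta(z)$. Let $z_k$, $g^{(k)}$ and $y_k=g^{(k)}(z_k)$ be the corresponding objects in the $k$-th run. Then
$$
y_k-y=\big(g^{(k)}(z_k)-g^{(k)}(z)\big)+\big(g^{(k)}(z)-g_\beta(z)\big).
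$$
The second summand divided by $\varepsilon_k$ converges to a vector $\xi$, where $\xi=\tau$ if the instruction is the source and $\xi=0$ otherwise. The first summand has norm $|z_k-z|$. Since $\partial a$ exists and $a$ is either $z$ or $y$, it follows that $|z_k-z|=O(|\varepsilon_k|)$. So Lemma \ref{lemma_derivative} gives
$$
y_k-y=M_\beta(z)(z_k-z)+\varepsilon_k\xi+o(|\varepsilon_k|).
$$
Therefore $\partial b$ exists. Setting $N=M_\beta(z)^\theta$, we have $\partial b=N\partial a$ unless the instruction is the source. At the source we have $\partial a=0$, hence $\partial b=\tau$ if $\theta=1$ and $\partial b=N\tau$ if $\theta=-1$.

\noindent\textbf{Claim.} If a register $w$ does not depend on the source, then $\partial w=0$. On the registers that depend on the source, the values of $\partial$ are non-zero and pairwise distinct.

\noindent\textit{Proof.} The first assertion is clear from the above formulas. We prove the second one by induction. The first registers that depend on the source may be the input register, with value $1$, or those of a source instruction with $\theta=1$, with values the coordinates of $\tau$. These cause no problem.

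For every other instruction whose registers depend on the source, we have $\partial b=Nc$, where $c$ is $\partial a$ or $\tau$. Notice that $c\neq 0$, by the inductive hypothesis. Let $L$ be the field generated by $\FFF_2(T)$ and the entries of the matrices of the earlier instructions. Then $L$ contains the coordinates of $c$ and all earlier values of $\partial$. Since the run is simple, the entries of $M_\beta(z)$ are algebraically independent over $L$. So are the entries of its inverse, because they are equally many and generate the same field. Hence the coordinates of $Nc$ are pairwise distinct and do not belong to $L$. $\blacksquare$

By the Claim, $\partial u\neq\partial v$. Since $u_k-v_k=u-v+\varepsilon_k(\partial u-\partial v+o(1))$, we get $u_k\neq v_k$ for large $k$, whether or not $u=v$ in the original run.
\end{proof}

Let $X$ be invariant, and let $S\subseteq\OOO\setminus X$ be finite. We say that $S$ is \emph{free} over $X$ if there is a well-ordered list $\LL$ of arrows satisfying the following conditions, where $W$ is the union of $X$, $S$ and the ranges of the heads of the members of $\LL$.
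\begin{enumerate}
\item[(F1)] If the tail of an arrow lies in $W$ but not in $X$, then this arrow or its reverse is in $\LL$.
\item[(F2)] The heads of the members of $\LL$ are injective tuples, and their ranges are disjoint from each other and from $X\cup S$.
\item[(F3)] Every coordinate of the tail of a member of $\LL$ is in $X\cup S$ or in the head of an earlier member.
\end{enumerate}
It follows that $W=\langle X\cup S\rangle$, and that distinct members of $\LL$ have distinct sites. By concatenating lists, one sees that if $S$ is free over $X$ and $S'$ is free over $\langle X\cup S\rangle$, then $S\cup S'$ is free over $X$.

\begin{lemma}\label{lemma_point}
Let $(\GG,X,Y)$ be a stage. For all $t\in\OOO$ outside of a set of size less than $\cccc$, the set $\{t\}$ is free over $X$ and $\langle X\cup\{t\}\rangle\cap Y=\varnothing$.
\end{lemma}
\begin{proof}
Consider a program with constants from $X$, a register $u$ that depends on the input, and $v$ that is either another register or an element of $X\cup Y$. By Lemma \ref{lemma_leading}(a), the inputs for which the run is simple and gives $u$ and $v$ the same value form a discrete set, hence a countable one. There are at most $|X|+|Y|+|\Gamma|+\omega$ such sets. Let $t$ belong to none of them. The empty program shows that $t\notin X\cup Y$.

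Build $\LL$ by transfinite recursion. For as long as possible, append an arrow such that neither it nor its reverse has been listed, and whose tail lies in the union of $X$, $\{t\}$ and the earlier heads, but not in $X$. This ensures (F1) and (F3).

Every finite subset of $\LL$ is contained in a finite sublist that satisfies (F3). Such a sublist is a simple run with input $t$ of a program with constants from $X$, all of whose registers depend on the input. By the choice of $t$, these registers have pairwise distinct values outside of $X\cup Y$. This proves (F2), and shows that $W\cap Y=\varnothing$.
\end{proof}

\begin{lemma}\label{lemma_map}
Let $(\GG,X,Y)$ be a stage, let $\alpha\in\cccc\setminus\Gamma$, and let $D,E\subseteq X^n$ be countable and dense in $\OOO^n$. Call $h\in\HH_\alpha(D,E)$ \emph{safe} if $\langle X\rangle\cap Y=\varnothing$, where $\langle X\rangle$ is computed with respect to $\GG\cup\{h\}$.
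\begin{enumerate}
\item For all $d\in D$ and $e\in E$ there is a safe $h$ with $h(d)=e$.
\item The maps that are not safe are covered by fewer than $\cccc$ nowhere dense sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $h$ is not safe. Among the programs that have constants from $X$ and make no use of the input, take a shortest one in which some register $u$ receives a value $y\in Y$. Its run has the following properties.
\begin{itemize}
\item It is simple, since an instruction that repeats a site only reproduces values that were already available.
\item It has no site $(\alpha,z)$ with $z\in D$, since the values produced by such an instruction could be replaced by constants from $X$.
\item The register $u$ depends on an instruction with index $\alpha$, since $X$ is invariant under $\GG$ and $y\notin X$.
\end{itemize}
Given a program as above, a register $u$ and $y\in Y$, let $\BB$ be the set of all $h$ for which these three properties hold and $u$ has value $y$. The number of sets $\BB$ is at most $|X|+|Y|+|\Gamma|+\omega<\cccc$. For $h\in\BB$, the set $Z$ from Lemma \ref{lemma_leading}(b) is non-empty and disjoint from $D$.

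To prove $(1)$, take the maps $h_t$ given by Lemma \ref{lemma_scales}. By Lemma \ref{lemma_leading}(b), each set $\{t:h_t\in\BB\}$ is discrete, hence countable. So some $h_t$ is safe.

To prove $(2)$, assume that some $\BB$ is somewhere dense. By continuity, there is $h\in\BB$ such that $u$ has value $y$ on a whole neighborhood $[h,D_0,\delta]$. Pick $z^\ast\in Z$, and a ball $B\ni z^\ast$ that misses $D_0\cup(Z\setminus\{z^\ast\})$. For large $k$, use Lemma \ref{lemma_space}(1) to choose
$$
h_k\in[h+T^k\tau\one_B,D_0,2^{-2k}]\subseteq[h,D_0,\delta].
$$
These maps approach $h$ sharply on $Z$, which contradicts Lemma \ref{lemma_leading}(b).
\end{proof}

\section{Circuits}\label{section_circuits}

The maps in a family also act on powers other than their own. We will think of the elements of $n=\{0,\ldots,n-1\}$ as \emph{wires}. A \emph{gate} is a triple $(\beta,\theta,K)$, where $\beta\in\Gamma$, $\theta=\pm 1$, and $K$ is an injective $n_\beta$-tuple of wires. It acts on $x\in\OOO^n$ by applying $g_\beta^\theta$ to the subtuple $x_K$ and leaving the other coordinates unchanged.

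An \emph{$n$-circuit} is a finite sequence $F$ of gates. We also denote by $F$ the resulting isometry of $\OOO^n$. Reversing the order and the signs gives a circuit for $F^{-1}$. Treating all but one of the coordinates of $x$ as constants turns a circuit into a program, so the terminology of Section \ref{section_leading} applies.

A circuit is \emph{reduced} if there are no two gates $(\beta,\theta,K)$ and $(\beta,-\theta,K)$ such that no gate between them uses a wire from $K$. Two such gates can be deleted without changing the isometry.

\begin{lemma}\label{lemma_reduced}
The run of a reduced $n$-circuit is simple for a dense set of $x\in\OOO^n$.
\end{lemma}
\begin{proof}
By $n$ applications of Lemma \ref{lemma_point}, the injective tuples $x$ whose range is free over $\varnothing$ are dense. Fix such an $x$, with witness $\LL$. We will show by induction that the gates traverse distinct members of $\LL$.

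Assume this for the gates preceding $\gamma$. By (F2), the values written on the wires so far are pairwise distinct. So each of them has appeared on a single wire, and it has not returned after being overwritten. In particular, the arrow traversed by $\gamma$ differs from the previous ones. If it is not in $\LL$, then its reverse is, so its tail $a$ is the head of a member of $\LL$. By (F2), the coordinates of $a$ were written by a single earlier gate, which traversed this reverse. They have stayed on their wires ever since, so the circuit is not reduced. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma_nielsen}
Let $S$ be free over $X$. Assume that $y\in\langle X\cup S\rangle^n$ and that $S\subseteq\langle X\cup\ran(y)\rangle$. Then $y=F(y')$ for some $n$-circuit $F$ and some $y'$ with $S\subseteq\ran(y')$.
\end{lemma}
\begin{proof}
Let $\LL$ be a witness. Give height $0$ to the points of $X\cup S$. Recursively, give each coordinate of the head of a member of $\LL$ the least height that exceeds the heights of all coordinates of its tail. Among the images of $y$ under $n$-circuits, let $y'$ minimize the sum of the heights of the coordinates. Notice that $\langle X\cup\ran(y')\rangle=\langle X\cup\ran(y)\rangle$. Furthermore, no head of a member of $\LL$ lies in $\ran(y')$, since a gate could replace it by the tail and decrease the sum.

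Let $U$ be the smallest set containing $X\cup\ran(y')$ such that, whenever the tail of a member of $\LL$ lies in $U$, so does its head. Suppose that the head of a member of $\LL$ lies in $U$. One of its coordinates is not in $X\cup\ran(y')$, and by (F2) only this very member can have added it to $U$. So the tail lies in $U$ as well. By (F1), it follows that $U$ is invariant, hence $S\subseteq U$. Since heads miss $S$, we conclude that $S\subseteq\ran(y')$.
\end{proof}

The rest of this section is only needed for the result that uses $\MAc$, except for the following definition. For $n\geq 2$, fix a dense $R_n\subseteq Q^n$ on which every coordinate projection is injective.

Let $U\subseteq\OOO^n$ be a ball, let $\varnothing\neq I\subsetneq n$, and set $J=n\setminus I$. A set $C\subseteq\OOO^n$ \emph{splits} in $U$ along $I$ if $C\cap U$ is the product of a subset of $\OOO^I$ and a subset of $\OOO^J$. This property passes to smaller balls. Clearly $Q^n$ splits everywhere, while $R_n$ splits nowhere. A family is \emph{$n$-tame} if $F[R_n]$ splits nowhere for every $n$-circuit $F$.

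\begin{lemma}\label{lemma_tame}
Let $\GG$ be an $n$-tame family, let $\alpha\in\cccc\setminus\Gamma$, and let $D,E$ be countable dense subsets of $\OOO^m$, where $m\neq n$. Let $F$ be an $n$-circuit with indices from $\Gamma\cup\{\alpha\}$, and denote by $F_h$ the isometry obtained by setting $g_\alpha=h$. Then the set of all $h\in\HH=\HH_\alpha(D,E)$ such that $F_h[R_n]$ splits somewhere is meager.
\end{lemma}
\begin{proof}
We proceed by induction on the length of $F$, and write $R=R_n$. We may assume that $F$ is reduced and has a gate with index $\alpha$. In particular $m<n$. Fix a ball $U$ and a partition $n=I\cup J$ into non-empty sets. It is enough to show that
$$
\BB=\{h\in\HH:F_h[R]\text{ splits in }U\text{ along }I\}
$$
is meager. This set is Borel. Indeed, $h\in\BB$ means that for all $q,q'\in R$ with $F_h(q),F_h(q')\in U$ there is $q''\in R$ with $F_h(q'')=(F_h(q)_I,F_h(q')_J)$.

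Call a gate \emph{final} if no later gate shares a wire with it. If a final gate has all its wires in $I$ or all in $J$, delete it. For $h\in\BB$, the image of $R$ under the shorter circuit still splits in some ball, so we are done by induction. Thus we may assume that every final gate uses wires from both $I$ and $J$.

Suppose that $\BB$ is comeager in a non-empty open set, and pick $h_0$ in this open set. Let $\gamma=(\alpha,\theta,K)$ be the last gate with index $\alpha$, and write
$$
F_h=w\circ\gamma_h\circ F'_h,
$$
where $w$ does not involve $h$. Set $\xi(p)=w^{-1}(p)_K$ for $p\in\OOO^n$. By the \emph{backward run} from $p$ we mean the run of $F_h^{-1}$ at $p$.

By Lemma \ref{lemma_reduced}, there is $p^0\in U$ such that the backward run from $p^0$ is simple for $h_0$. Let $(\alpha,z^0)$ be the site of $\gamma$ in this run. Pick a ball $B\ni z^0$, of radius $r_0$, that contains no other $z$ for which $(\alpha,z)$ is a site of this run. Shrink $U$ to a ball around $p^0$ of radius at most $r_0$, which can only enlarge $\BB$. Then the following holds:
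\begin{enumerate}
\item[$(\ast)$] If $p\in U$ and $\|h-h_0\|\leq r_0$, then in the backward run from $p$ the gates with index $\alpha$ other than $\gamma$ have their sites outside of $\{\alpha\}\times B$.
\end{enumerate}

\noindent\textbf{Claim 1.} There are $p^1,p^2\in U$ such that $p^1_J=p^0_J$, $p^2_I=p^0_I$, and both $\xi(p^1)$ and $\xi(p^2)$ differ from $\xi(p^0)$.

\noindent\textit{Proof.} Starting from $\gamma$, pass to the next gate on one of the wires of the current gate, for as long as possible. We end at a final gate, possibly $\gamma$ itself. If $i$ is any wire of this final gate, then in the run of $w^{-1}$ some coordinate of $\xi(p)$ depends on $p_i$. By Lemma \ref{lemma_leading}(a), a small change in the $i$-th coordinate of $p^0$ changes $\xi(p^0)$. We can take $i\in I$, and we can also take $i\in J$. $\blacksquare$

Fix a radius $r$ smaller than $|\xi(p^1)-\xi(p^0)|$ and $|\xi(p^2)-\xi(p^0)|$. Let $U_0\subseteq U$ and $B_0\subseteq B$ be the balls of radius $r$ around $p^0$ and $z^0$ respectively. Write $w^{-1}[U_0]=V_0\times V_1$, where $V_0$ corresponds to the wires in $K$. Fix $\UU=[h_0,D_0,\delta]$ in which $\BB$ is comeager, with $\delta\leq r^2/2$. All $h\in\UU$ map $B_0$ onto the same ball. Moreover, for $h\in\UU$, the site of $\gamma$ in the backward run from $p$ belongs to $\{\alpha\}\times B_0$ if and only if $\xi(p)\in V_0$.

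Given $h,h'\in\UU$, let $h\star h'$ agree with $h'$ on $B_0$ and with $h$ elsewhere. Since $(h'-h)\one_{B_0}$ is flat and $h[B_0]=h'[B_0]$, we have $h\star h'\in\UU$. The map $(h,h')\mapsto(h\star h',h'\star h)$ is a continuous involution of $\UU^2$. So $h\star h'\in\BB$ for comeager many pairs. By the Kuratowski--Ulam theorem and the inductive hypothesis, we can fix $h\in\BB\cap\UU$ such that $C=F'_h[R]$ splits nowhere and
$$
\UU'=\{h'\in\UU:h\star h'\in\BB\}
$$
is comeager in $\UU$.

\noindent\textbf{Claim 2.} Let $(b,v)\in V_0\times V_1$. If $(h^{-\theta}(b),v)\in C$, then $((h')^{-\theta}(b),v)\in C$ for every $h'\in\UU'$.

\noindent\textit{Proof.} Set $p=w(b,v)$, so that $p\in F_h[R]\cap U_0$. Since $F_h[R]$ is dense and splits in $U$ along $I$, it contains a point $q\in U$ with $q_J=p_J$ and $|q-p^1|\leq r$. Then $|\xi(q)-\xi(p^1)|\leq r$, hence $\xi(q)\notin V_0$. Together with $(\ast)$, this shows that the backward run from $q$ for $h$ has no site in $\{\alpha\}\times B_0$. So it is also the backward run for $h\star h'$, and $q\in F_{h\star h'}[R]$.

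Using $p^2$ in the same way, we find $q'\in F_{h\star h'}[R]\cap U$ with $q'_I=p_I$. Since $h\star h'\in\BB$, it follows that $p\in F_{h\star h'}[R]$. In the backward run from $p$ for $h\star h'$, the gate $\gamma$ acts as it does for $h'$. By $(\ast)$, all other gates act as they do for $h$. Therefore $((h')^{-\theta}(b),v)\in F'_h[R]$. $\blacksquare$

Set $(D',E')=(D,E)$ if $\theta=1$, and $(D',E')=(E,D)$ if $\theta=-1$. Pick $z\in B_0\setminus D_0$, and a radius $\rho\leq r$ as in Lemma \ref{lemma_space}(3) for $\UU=[h,D_0,\delta]$. Let $B'$ be the ball of radius $\rho$ around $z$ if $\theta=1$, and around $h(z)$ if $\theta=-1$. Notice that $h^\theta[B']\subseteq V_0$.

Let $(a,v)\in C\cap(B'\times V_1)$, and set $b=h^\theta(a)$. Since $C$ is countable, Claim 2 shows that $(h')^{-\theta}(b)$ takes a single value on a non-meager set of $h'$. By Lemma \ref{lemma_space}(2), we must have $b\in E'$, hence $a\in D'$. On the other hand, for every $a'\in D'\cap B'$, Lemma \ref{lemma_space}(3) yields $h'\in\UU'$ with $(h')^{\theta}(a')=b$. So $(a',v)\in C$ by Claim 2.

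We have shown that $C\cap(B'\times V_1)$ is the product of $D'\cap B'$ and a subset of $V_1$. Since $1\leq m<n$, this means that $C$ splits somewhere, which contradicts the choice of $h$.
\end{proof}

\section{The main result}\label{section_main}

We need one more lemma, which disposes of a single unwanted homeomorphism.

\begin{lemma}\label{lemma_kill}
Let $(\GG,X,Y)$ be a stage with $Q\subseteq X$. Let $\psi:G\longrightarrow G$ be a homeomorphism, where $G\supseteq Q^n$ is a $\Gd$-subset of $\OOO^n$. Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $n=1$, $\psi$ is not the identity, and $\GG$ has no map of arity $1$,
\item[(b)] $n\geq 2$, $\psi[Q^n]=R_n$, and $\GG$ has no map with arity in $[2,n]$,
\item[(c)] $n\geq 2$, $\psi[Q^n]=R_n$, $\GG$ is $n$-tame, and $\MAc$ holds.
\end{enumerate}
Then there are $x\in G$ and a stage $(\GG,X',Y')$ such that one of $x$ and $\psi(x)$ lies in $X'$, while the other has a coordinate in $Y'$. Furthermore $X\subseteq X'$, $Y\subseteq Y'$, $|X'|\leq|X|+|\Gamma|$ and $|Y'\setminus Y|\leq 1$.
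\end{lemma}
\begin{proof}
Call $x\in G$ \emph{suitable} if $S=\ran(x)\setminus X$ is free over $X$ and $W=\langle X\cup S\rangle$ misses $Y$. Let $x$ be suitable, and set $y=\psi(x)$. If some $y_j\notin W$, then $X'=W$ and $Y'=Y\cup\{y_j\}$ are as required. Otherwise $W'=\langle X\cup\ran(y)\rangle$ is contained in $W$. If some $s\in S$ is not in $W'$, then $X'=W'$ and $Y'=Y\cup\{s\}$ are as required. In the remaining case, Lemma \ref{lemma_nielsen} gives:
\begin{enumerate}
\item[$(\dagger)$] $\psi(x)=F(y')$ for some $n$-circuit $F$ and some $y'$ with $S\subseteq\ran(y')$.
\end{enumerate}
So it will be enough to find a suitable $x$ for which $(\dagger)$ fails.

In case (a), the only $1$-circuit is the empty one. The set of points moved by $\psi$ has size $\cccc$. By Lemma \ref{lemma_point}, it contains a suitable $x\notin X$, and $(\dagger)$ fails for it.

In case (b), write $x(s,t)=(s,t,0,\ldots,0)$, and let $\psi_j(s,t)$ be the $j$-th coordinate of $\psi(x(s,t))$. Consider the set of all $s$ such that $x(s,q)\in G$ for all $q\in Q$ and every $\psi_j(s,\cdot)$ is injective on $Q$. This is a $\Gd$-set, and it contains $Q$ by the choice of $R_n$. So it has size $\cccc$. By Lemma \ref{lemma_point}, it contains an $s$ such that $\{s\}$ is free over $X$ and $W_1=\langle X\cup\{s\}\rangle$ misses $Y$.

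The set $G_s=\{t:x(s,t)\in G\}$ is a dense $\Gd$. For each $j$, the set of pairs $(t,t')\in G_s^2$ with $\psi_j(s,t)=\psi_j(s,t')$ is closed, and it contains no pair of distinct points of $Q$. So it is nowhere dense. By Mycielski's theorem, $G_s$ contains a Cantor set on which every $\psi_j(s,\cdot)$ is injective. Applying Lemma \ref{lemma_point} to $(\GG,W_1,Y)$, we find $t$ in this Cantor set such that $x=x(s,t)$ is suitable and no $\psi_j(s,t)$ belongs to $W_1$. All gates of an $n$-circuit have arity $1$ in this case. So $(\dagger)$ would put a coordinate of $\psi(x)$ in $\langle\{s\}\rangle\subseteq W_1$, which is impossible.

In case (c), given an $n$-circuit $F$ and a permutation of the coordinates $\pi:\OOO^n\longrightarrow\OOO^n$, set
$$
N_{F,\pi}=\{x\in G:\psi(x)=F(\pi(x))\}.
$$
This set is closed in $G$, and we claim that it is nowhere dense. Assume that it contains $G\cap U$ for some ball $U$. Then $\psi[G\cap U]$ is closed in $G$, and it is a dense subset of the ball $F[\pi[U]]$. Hence $\psi[G\cap U]=G\cap F[\pi[U]]$. Since $\psi[Q^n]=R_n$ and $\pi[Q^n]=Q^n$, it follows that
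$$
F^{-1}[R_n]\cap\pi[U]=Q^n\cap\pi[U].
$$
This contradicts $n$-tameness, so the claim holds.

The sets $N_{F,\pi}$ and $\OOO^n\setminus G$ form a collection of fewer than $\cccc$ meager sets. Choose $x_0,\ldots,x_{n-1}$ one at a time, so that the successive sections of all these sets remain meager and $x$ finally avoids them. By the Kuratowski--Ulam theorem, each choice only needs to avoid fewer than $\cccc$ meager subsets of $\OOO$. Using $\MAc$, we can at the same time avoid the exceptional set given by Lemma \ref{lemma_point} for the stage $(\GG,\langle X\cup\{x_0,\ldots,x_{i-1}\}\rangle,Y)$ when choosing $x_i$. Then $x$ is suitable and $|S|=n$. So $(\dagger)$ would imply that $y'=\pi(x)$ for some $\pi$, hence that $x\in N_{F,\pi}$. Therefore $(\dagger)$ fails.
\end{proof}

\begin{theorem}\label{theorem_main}
Let $A$ be a set of positive integers. Then there is a dense completely Baire subspace $X$ of the Cantor set with the following properties:
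\begin{enumerate}
\item $X^n$ is homogeneous and $\CDH$ for every $n\in A$,
\item If $1\notin A$, then $X$ is rigid and not $\CDH$,
\item If $n\geq 2$ and $A\cap[2,n]=\varnothing$, then $X^n$ is not $\CDH$,
\item If $\MAc$ holds, then $X^n$ is not $\CDH$ for any positive $n\notin A$.
\end{enumerate}
\end{theorem}
\begin{proof}
A \emph{task} is a tuple $(n,D,E,d,e)$, where $n\in A$, the sets $D,E$ are countable and dense in $\OOO^n$, $d\in D$ and $e\in E$. A \emph{threat} is a homeomorphism $\psi:G\longrightarrow G$ of a $\Gd$-set $G$ with $Q^n\subseteq G\subseteq\OOO^n$, where $n\notin A$ and one of the following holds:
\begin{itemize}
\item $n=1$ and $\psi$ is not the identity,
\item $n\geq 2$, $\psi[Q^n]=R_n$, and either $A\cap[2,n]=\varnothing$ or $\MAc$ holds.
\end{itemize}
There are at most $\cccc$ tasks, threats and Cantor subsets of $\OOO$. List all of these objects in a single sequence of length $\cccc$, so that each appears cofinally often.

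We will construct increasing stages $(\GG_\alpha,X_\alpha,Y_\alpha)$ for $\alpha<\cccc$. The maps in $\GG_\alpha$ will have indices below $\alpha$ and arities in $A$, and we will have $|X_\alpha|,|Y_\alpha|\leq|\alpha|+\omega$. If $\MAc$ holds, we also require $\GG_\alpha$ to be $n$-tame for all $n\geq 2$ outside of $A$. Start with $(\varnothing,Q,\varnothing)$, and take unions at limits. Tameness is preserved at limits because circuits are finite. At step $\alpha$, we act according to the $\alpha$-th object in the list.

Suppose that it is a task $(n,D,E,d,e)$. If $D\cup E\nsubseteq X_\alpha^n$, do nothing. Otherwise, choose a safe $g_\alpha\in\HH_\alpha(D,E)$ with $g_\alpha(d)=e$ by Lemma \ref{lemma_map}(1). Add it to the family, and replace $X_\alpha$ by the invariant set that it generates. If $\MAc$ holds, we choose $g_\alpha$ differently, in order to preserve tameness. The set $\{h\in\HH_\alpha(D,E):h(d)=e\}$ is open and non-empty. By Lemmas \ref{lemma_map}(2) and \ref{lemma_tame}, the maps that are unsafe or destroy one of the tameness requirements are covered by fewer than $\cccc$ meager sets. So we can pick $g_\alpha$ in this open set avoiding all of them.

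If the object is a threat, apply Lemma \ref{lemma_kill}. If it is a Cantor set, use Lemma \ref{lemma_point} to find a point $t$ in it such that $X_{\alpha+1}=\langle X_\alpha\cup\{t\}\rangle$ misses $Y_\alpha$.

Set $X=\bigcup_{\alpha<\cccc}X_\alpha$ and $Y=\bigcup_{\alpha<\cccc}Y_\alpha$. These sets are disjoint, and $X$ is invariant under every $g_\alpha$. If $X$ had a closed copy of the rationals, its closure in $\OOO$ would be a Cantor set with only countably many points in $X$. Then $\OOO\setminus X$ would contain a Cantor set, contrary to the construction. So $X$ is completely Baire.

Let $n\in A$, let $D,E$ be countable dense subsets of $X^n$, and let $d\in D$ and $e\in E$. Since $\cccc$ has uncountable cofinality, the corresponding task is listed at some step $\alpha$ with $D\cup E\subseteq X_\alpha^n$. Then $g_\alpha\re X^n$ is a homeomorphism of $X^n$ that maps $D$ onto $E$ and $d$ to $e$. This proves $(1)$.

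By Lemma \ref{lemma_kill}, no threat maps $X^n$ onto itself while having $X^n$ in its domain. On the other hand, every homeomorphism of $X^n$ extends to a homeomorphism of a $\Gd$-set by Lavrentiev's theorem. If $1\notin A$, it follows that $X$ is rigid. Since $Q$ and $Q\setminus\{0\}$ are both dense in $X$, this gives $(2)$. If $n\geq 2$ is as in $(3)$ or $(4)$, it follows that no homeomorphism of $X^n$ maps $Q^n$ onto $R_n$, so $X^n$ is not $\CDH$.
\end{proof}

The first two corollaries are theorems of $\ZFC$. They are obtained by taking $A=\{n:n\geq k\}$ and $A=\{1\}$ respectively.

\begin{corollary}\label{corollary_rigid}
For every integer $k\geq 2$ there is a rigid zero-dimensional completely Baire space $X$ such that $X^n$ is $\CDH$ if and only if $n\geq k$. In particular, there is a rigid zero-dimensional space without isolated points whose square is $\CDH$.
\end{corollary}

\begin{corollary}\label{corollary_square}
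There is a zero-dimensional homogeneous completely Baire $\CDH$ space $X$ such that $X^n$ is not $\CDH$ for $2\leq n<\omega$.
\end{corollary}

\begin{corollary}\label{corollary_arbitrary}
Assume $\MAc$. For every set $A$ of positive integers there is a zero-dimensional completely Baire space $X$ such that $\spec(X)=A$. Furthermore, $X$ is homogeneous if $1\in A$, and rigid otherwise.
\end{corollary}

Taking $A=\{1,\ldots,\kappa-1\}$ in Corollary \ref{corollary_arbitrary} gives the answer to Question \ref{question_down} announced in Section \ref{section_introduction}.

\section{A question about cubes}\label{section_question}

In $\ZFC$, Theorem \ref{theorem_main} determines $\spec(X)$ whenever $A\setminus\{1\}$ is empty or a final segment of the positive integers. For example, it gives a space $X$ such that $X$ and $X^3$ are $\CDH$ while $X^2$ is not.

For the other sets $A$, the homeomorphisms of a smaller power act on a larger one by mixing its coordinates, and their compositions must be prevented from mapping $Q^n$ onto $R_n$. Lemma \ref{lemma_tame} only shows that each composition rules out a meager set of choices, and this is the reason for assuming $\MAc$. The simplest case that we leave open is the following.

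\begin{question}
Is there a $\ZFC$ example of a space $X$ such that $X$ and $X^2$ are $\CDH$ while $X^3$ is not?
\end{question}

\end{document}
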